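\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\def\E{\mathbb E}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{What Becomes of Hydrogenlike Gas in a Very Strong Magnetic Field?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:\/}
The ground-state energy per atom of spin-polarized hydrogenlike matter, with any finite mass ratio, is proved to behave as $-C_*b^{2/7}$ when the magnetic field $b$ tends to infinity. The constant $C_*$ is given exactly by a one-dimensional variational problem. It is strictly larger than the value for the uniform electron-hole liquid, by at most $4.2\%$. In all states of low energy, the fraction of atoms condensed in any one pair state tends to zero.

\bigskip
\hrule
\bigskip

Korolev and Liberman \cite{KL} argued that hydrogenlike atoms or excitons interact so weakly in a strong magnetic field that they should Bose condense. Lai \cite{Lai} objected that two such atoms bind covalently, so that the gas turns into molecules and chains. His argument rests on calculations with fixed nuclei, and it gives no bound on the condensate. Here I let both species move, find the exact leading term of the bulk energy at strong field, and prove that the condensate fraction vanishes in this limit.

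Consider $N$ electrons ($s=1$) and $N$ protons or holes ($s=2$), with fixed finite masses $m_s$, reduced mass $\mu$ and charges $e_i=\mp1$. Both species are spin-polarized fermions. In atomic units, with the Landau zero-point energy removed,
\begin{equation}
H=\sum_i\frac{(p_i-\frac12e_ib\,\hat z\times x_i)^2-b}{2m_i}+V,\qquad
V=\sum_{i<j}\frac{e_ie_j}{|x_i-x_j|}.
\end{equation}
Let $E_N$ be the bottom of the spectrum. Clusters can be moved far apart, so $E_N$ is subadditive and the energy per atom is $e(b)=\lim E_N/N=\inf E_N/N$.

For $b\gg1$, atoms and molecules of fixed size have binding energies of order $(\ln b)^2$ \cite{Lai,RMP}. With fixed nuclei, chains and the solid are estimated to reach $b^{2/5}$ per atom, but the estimated zero-point energy of the nuclei grows like $b^{3/5}$, so this picture must eventually fail \cite{LS,RMP}. For mobile charges, Keldysh and Onishchenko \cite{KO} predicted the exponent $2/7$ from the random phase approximation for a uniform liquid. Recomputed in the present notation, that approximation gives the energy per pair $2\pi^4\rho^2/3\mu b^2-A\rho^{1/4}$ at pair density $\rho$, where
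\begin{equation}
A=\frac12\int\!\frac{d^3k\,d\omega}{(2\pi)^4}\left[\frac{4\pi(R_1+R_2)}{k^2}-\ln\Big(1+\frac{4\pi(R_1+R_2)}{k^2}\Big)\right],\qquad
R_s=\frac{2h_s}{\omega^2+h_s^2},\quad h_s=\frac{k_z^2}{2m_s}.
\label{A}
\end{equation}
The term $A\rho^{1/4}$ is an anisotropic form of Foldy's law \cite{Foldy}, which has been proved for charged bosons without a field \cite{LSol}. In a magnetic field there are rigorous results for heavy atoms \cite{LSY} and for the existence of the thermodynamic limit \cite{HLS}. I know of no earlier proof of the exponent $2/7$.

The uniform liquid, however, does not give the true constant. For a trace-class operator $0\le\gamma\le1$ on $L^2(\mathbb R)$ with density $n(z)=\gamma(z,z)$, define
\begin{equation}
J=\sup_{\gamma\ne0}\frac{\int n^{5/4}dz-\tr p^2\gamma}{\tr\gamma},\qquad
\Delta(\gamma)=\tr p^2\gamma-\int n^{5/4}dz+J\tr\gamma\ \ge0 .
\label{J}
\end{equation}
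This is the fermionic nonlinear Schr\"odinger problem of Gontier, Lewin and Nazar \cite{GLN}. I prove three statements. First,
\begin{equation}
\lim_{b\to\infty}\frac{e(b)}{b^{2/7}}=-C_*,\qquad C_*=J\,(2\mu)^{1/7}A^{8/7}(2\pi)^{-2/7}.
\label{main}
\end{equation}
Second, if $J_0=\frac78(3/8\pi^2)^{1/7}\simeq0.548$ is the value that reproduces the uniform liquid, then
\begin{equation}
J_0<J\le(4/3)^{1/7}J_0 .
\label{Jb}
\end{equation}
Third, let $c_\varphi$ annihilate an electron and a positive particle in the two-body state $\varphi$. For every $\delta>0$ there are $\eta>0$ and $b_0$ such that, for all $b>b_0$, all $N$ and all states,
\begin{equation}
\la H\ra\le N\big[e(b)+\eta b^{2/7}\big]\quad\Longrightarrow\quad
\sup_{\|\varphi\|=1}\la c_\varphi^\dagger c_\varphi\ra\le\delta N+4 .
\label{BEC}
\end{equation}
The supremum is the number of condensed pairs in the sense of Yang \cite{Yang}.

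Put $\eps=b^{-2/7}$, and measure lengths in units of $\eps$ and energies in units of $\eps^{-2}$. The field becomes $B=\eps^{-3/2}$, the interaction becomes $\eps V$, and (\ref{main}) says that the energy per pair is $-\eps C_*$. The density is of order $1/\eps$, the screening length is of order $1$, and the Fermi wavelength is of order $\eps^{-1/2}$. Screening therefore acts on the Fermi sea as a local attraction, which is the origin of (\ref{J}).

Steps (i)--(vii) prove the lower bound in (\ref{main}), and (viii)--(x) prove the upper bound. I write $\partial_i=\partial/\partial z_i$, $T$ for the expected kinetic energy, and $K=T+\eps N$. Constants $C,c$ never depend on $N$, $\eps$ or the state $\psi$, which in the lower bound may be taken smooth and compactly supported.

(i) Two tools are used repeatedly. Let $\psi$ be a normalized function of $n$ coordinates in an interval $I$, and put $\tau=|I|^2\sum\|\partial_i\psi\|^2$. Let $g_i(z_i)$ be real, with $|g_i|\le1$ and mean $\overline{g_i}=0$ over $I$. Then $Z=\sum g_i$ satisfies
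\begin{gather}
\la Z^2\ra\le Cn(1+\tau),\label{f1}\\
\la Z^2\ra+Cn\sqrt\tau\ \ge\ \sum\overline{g_i^2}\ \ge\ \Big\la\sum g_i^2\Big\ra-Cn\sqrt\tau .\label{f2}
\end{gather}
For the proof, let $Q_i$ project on functions of zero mean in $z_i$, so that $\sum\la Q_i\ra\le\tau/\pi^2$. Write $g_i=g_iQ_i+a_i$ with $a_i=Q_ig_i(1-Q_i)$. Both $\|\sum g_iQ_i\psi\|^2$ and $\|\sum a_i^\dagger\psi\|^2$ are at most $n\sum\la Q_i\ra$, and $\|\sum a_i\psi\|^2\le n+\|\sum a_i^\dagger\psi\|^2$. This gives (\ref{f1}). The bound (\ref{f2}) is trivial for $\tau\ge1$. Otherwise write $\psi=\alpha\Omega+\psi'$, with $\Omega$ the normalized constant and $\|\psi'\|^2=1-|\alpha|^2\le\tau/\pi^2$. Expand, drop $\|Z\psi'\|^2$, and use $\|Z^2\Omega\|^2\le3n^2$.

These bounds will be applied to the $z$-coordinates of the particles in a box, with the set of these particles and all other coordinates held fixed. The expected sum of $\tau$ over disjoint boxes of height $|I|$ is at most $C|I|^2T$.

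The second tool is an unsharp measurement of smoothed particle numbers $\nu_c=\sum_i\theta_c(x_i)$. For $y=(y_c)$ set
\begin{equation}
\psi_y=\psi\prod_c\sigma^{-1/2}\cos\frac{\pi(y_c-\nu_c)}{2\sigma}\;{\bf 1}(|y_c-\nu_c|\le\sigma).
\label{meas}
\end{equation}
Then $\int|\psi_y|^2dy=|\psi|^2$, and $\psi_y$ is antisymmetric in each species. If $D$ is a derivative $\partial$ in one coordinate plus a multiplication operator, the cross term integrates to zero, so
\begin{equation}
\int\|D\psi_y\|^2dy=\|D\psi\|^2+\frac{\pi^2}{4\sigma^2}\sum_c\la(\partial\nu_c)^2\ra .
\label{IMS}
\end{equation}

(ii) The exclusion principle limits crowding. Tile space by cells $\lambda\times\lambda\times\ell$ with $B\lambda^2\ge1$ and $1\le\ell\sqrt\eps\le2$. Let $\sigma=tB\lambda^2$ with $t\ge1$, and call a cell crowded if it holds more than $3\sigma$ particles. I claim that
\begin{equation}
\la\hbox{number of particles in crowded cells}\ra\le CK\Big(\frac1{\eps t^2}+\frac1B\Big).
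\label{crowd}
\end{equation}
Apply (\ref{meas}) with $0\le\theta_c\le1$ equal to one on the cell $c$ and supported in the tripled cell. Let $U$ be the union of the tripled cells with $y_c\ge2\sigma$, and let $N_U$ count the particles in $U$. On the support of $\psi_y$, the set $U$ contains every crowded cell, and $|U|\le C\ell N_U/tB$.

Let $\Pi_\kappa$ project on the lowest Landau level with $|p_z|\le\kappa$. Its kernel equals $B\kappa/2\pi^2$ on the diagonal. From ${\bf 1}_U\le2\Pi_\kappa{\bf 1}_U\Pi_\kappa+2(1-\Pi_\kappa)$ and antisymmetry, the normalized state $\psi_y$ has
\[
\la N_U\ra\le CB\kappa|U|+2\sum_i\la1-\Pi_{\kappa,i}\ra .
\]
For $\kappa=ct/\ell$ the first term is at most $\la N_U\ra/2$. The operator $1-\Pi_\kappa$ is bounded by $p_z^2/\kappa^2$ plus $C/B$ times the transverse kinetic energy. Integrating over $y$ with (\ref{IMS}) gives (\ref{crowd}).

(iii) Short distances contribute little. If $Q$ and $n$ are the charge and the particle number in the ball of center $a$ and radius $r$, then \cite{FdL}
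\begin{equation}
V=\frac1{2\pi}\int_0^\infty\frac{dr}{r^5}\int d^3a\,(Q^2-n).
\label{balls}
\end{equation}
Let $V_<$ and $V_>$ be the parts with $r<r_0$ and $r>r_0$. I claim that, for small $r_0$ and $\eps$,
\begin{equation}
\eps\la V_<\ra\ge-CK\,(r_0^{1/3}+\eps^{1/18}).
\label{UV}
\end{equation}

Take first $r<\eps^2$. Since $Q^2-n\ge-n{\bf 1}(n\ge2)$, this part of $V$ is at least $-C\eps^2\sum\delta_i^{-2}{\bf 1}(\delta_i\le2\eps^2)$, where $\delta_i$ is the distance from $x_i$ to its nearest neighbor. Fermions with two internal states satisfy $\sum p_i^2\ge c\sum\delta_i^{-2}$ \cite{LY}. To use this, localize each particle with a quadratic partition of unity on the scale $B^{-1/2}$, and drop the vector potential in a gauge centered on each piece. The field-free kinetic energy is then at most $C(T+BN)$. Two particles within distance $2\eps^2$ fall in the same piece with probability at least $c$. Hence this range contributes at least $-C\eps^3(T+BN)\ge-C\eps^{1/2}K$.

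For $\eps^2<r<r_0$, the contribution per unit $\ln r$ is the average over shifts of $(4\eps/\pi r)\sum(Q^2-n)$, summed over the balls inscribed in a lattice of cubes of side $2r$. Group the cubes into cells as in (ii), with $\lambda$ the least multiple of $2r$ above $B^{-1/2}$, with $\ell/2r$ a power of two, and with $t=r^{-2/3}$. By (\ref{crowd}), crowded cells contribute at least $-CK(r^{1/3}+\eps^{5/2}/r)$.

In each vertical column of cubes in the other cells, expand the sequence of charges in the Haar basis, up to blocks of length $\ell_0\le\ell$. Expand $\sum n$ in the same way, one particle at a time. The constant modes of the largest blocks contribute at least $-C\eps N/\ell_0$. Each Haar function, on a dyadic block $I$, contributes
\[
\frac{8\eps}{\pi|I|}\sum_{i\ne j}g_ig_j ,
\]
where $g_i$ is $\pm e_i$ on the balls in the two halves of $I$ and zero elsewhere. Its mean in $z_i$ vanishes. By (\ref{f2}) and the Schwarz inequality, the blocks of one length contribute at least $-C\eps\sqrt{PT}$, where $P$ is the expected number of ordered pairs that share a block. A column $I'$ holds at most $3\sigma$ particles, and
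\[
\int_I|\psi|^2dz_j\le|I|\int_{I'}\big(\ell^{-1}|\psi|^2+2|\psi||\partial_j\psi|\big)dz_j .
\]
Hence $P\le C|I|\sigma(N/\ell+\sqrt{NT})\le C|I|\sigma K\eps^{-1/2}$. Summing over block lengths, the uncrowded cells contribute at least $-CK[(\ell_0t\lambda^2)^{1/2}+1/\ell_0]$. With $\ell_0$ comparable to $\min\{(t\lambda^2)^{-1/3},\ell\}$, the bracket is at most $C(r^{4/9}+\eps^{1/2}r^{-2/9})$. Integration over $\ln r$ proves (\ref{UV}).

The kernel $v_>$ of $V_>$ has $v_>(0)=4/3r_0$ and $c(r_0)(1+|k|)^{-4}\le\hat v_>(k)\le4\pi/k^2$. With $\hat Q(k)=\sum e_ie^{-ikx_i}$,
\[
V_>={\cal V}-Nv_>(0),\qquad{\cal V}=\frac12\int\frac{d^3k}{(2\pi)^3}\,\hat v_>|\hat Q|^2\ge0 .
\]
Only states with $\la H\ra\le0$ matter. For these, (\ref{UV}) at one fixed $r_0$ gives the first of the bounds
\begin{equation}
T\le C\eps N,\qquad\la{\cal V}\ra\le C(r_0)N,
\label{apriori}
\end{equation}
and the second then follows for every smaller $r_0$.

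From now on an error is called {\it small\/} if its expectation, averaged over lattice shifts, can be made less than any given multiple of $\eps N$ by fixing the auxiliary parameters in their order of appearance and then letting $\eps\to0$. Thus $\eps V_<$ may be dropped with a small error.

(iv) The interaction ${\cal V}$ is now localized by sliding, as in \cite{CLY}. Choose a smooth function $0\le w(k)<\hat v_>(k)$, even in each coordinate and compactly supported in $\{|k_z|>2k_1\}$ for some $k_1>0$, with $w_0=\int w\,d^3k/(2\pi)^3$ close to $v_>(0)$. For a large integer $l$ define, on the box $[0,L]^3$,
\[
\chi(x)=\prod_{a=1}^3\Big(1-\cos^{2l}\frac{\pi x_a}L\Big),\qquad
e_q(x)=\sqrt{2/L^3}\;e^{iq_\perp x_\perp}\cos q_zz ,
\]
where $q_\perp\in(2\pi/L)\mathbb Z^2$ and $q_z\in(\pi/L)\mathbb N$. For large $L$, ${\cal V}$ is at least the shift average of
\begin{equation}
\frac12\sum_{\rm boxes}\sum_qw(q)\Big|\sum_{i\in{\rm box}}e_i\,(\chi e_q)(x_i)\Big|^2 .
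\label{box}
\end{equation}
Indeed, this average has the form of ${\cal V}$ with kernel $\sum_qw(q)P_k(q)$, where $P_k(q)=L^{-3}|\widehat{\chi e_q}(k)|^2$. Bessel's inequality gives $\sum_qP_k(q)\le1$. The transform of each factor of $\chi$ decays like the inverse cube, so the modes with $(q_\perp,\pm q_z)$ both farther than $u$ from $k$ have total weight at most $C(Lu)^{-5}$. Since $w<\hat v_>$ and $\hat v_>\ge c(1+|k|)^{-4}$, the kernel lies below $\hat v_>$ once $L$ is large.

For large $L$, each $\chi e_q$ in (\ref{box}) is a finite sum of the functions $\xi_j(z)=\sqrt2\cos q_jz$ with $q_j=\pi j/L\ge k_1$. So $\eps$ times the term of one box equals $\frac12S\cdot WS$, where $W\ge0$ is a fixed finite matrix and
\[
S_{\beta js}=\sqrt\eps\sum_{i\in{\rm box},\ {\rm species}\ s}\zeta_\beta(x_i^\perp)\,\xi_j(z_i),
\]
with finitely many bounded real functions $\zeta_\beta$. Let $h={\rm diag}(q_j^2/2m_s)$. Let $\nu$ be the covariance matrix of $S$ for independent uniform $z_i$. It is diagonal in $j$ and $s$, so it commutes with $h$. With $R=2h/(\omega^2+h^2)$ and $W'=\nu^{1/2}W\nu^{1/2}$, define the zero-point energy
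\begin{equation}
{\cal D}=\frac12\tr\Big[\big(h^2+2h^{1/2}W'h^{1/2}\big)^{1/2}-h\Big]=\frac12\int\frac{d\omega}{2\pi}\ln\det(1+W\nu R).
\label{D}
\end{equation}

(v) This energy is extracted by completing a square. For bounded real $F_i$, Lipschitz in $z_i$,
\[
\|\partial_i\psi\|^2=\|(\partial_i+F_i)\psi\|^2+\la\partial_iF_i-F_i^2\ra .
\]
I choose the $F_i$ so that the expectation of
\[
Y=\frac12S\cdot WS+\sum_{i\in{\rm box}}\frac{\partial_iF_i-F_i^2}{2m_i}
\]
is at least that of ${\cal D}$, up to errors whose sum over boxes is small. Let $n$ be the number of particles in the box, and fix $t$ small and $t'$ large.

If $\eps n>t'$, take $F_i=0$. Then $Y\ge0$, while ${\cal D}\le C\sqrt{\eps n}\le C\eps n/\sqrt{t'}$.

If $\eps n<t$, again take $F_i=0$. By (\ref{f2}), $\la Y\ra\ge\frac12\tr W\nu-C\eps n\sqrt\tau\ge{\cal D}-C\eps n\sqrt\tau$. By the Schwarz inequality and (\ref{apriori}), these errors sum to at most $C\sqrt t\,\eps N$.

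At most $2\eps N/t$ boxes remain. In these, replace $\nu$ by $\nu+\eps$, which only increases ${\cal D}$. The positive solution of
\begin{equation}
XhX=h+2W'
\label{X}
\end{equation}
is $X=h^{-1/2}(h^2+2h^{1/2}W'h^{1/2})^{1/2}h^{-1/2}\ge1$. Hence $M=\frac12\nu^{-1/2}(X-1)\nu^{-1/2}\ge0$ satisfies
\[
W=hM+Mh+2Mh\nu M,\qquad\tr h\nu M={\cal D}.
\]
In particular $2\tr hM\le\tr W$, so $M$ is uniformly bounded. Let $0\le\theta(S)\le1$ be a smooth cutoff on the scale $S_0$, equal to one for $|S|\le S_0$. Put
\[
\phi=\theta MS,\qquad F_i=\phi\cdot\partial_iS .
\]
Since $\xi_j'$ vanishes at the top and bottom of the box, $F_i$ is Lipschitz in $z_i$ across boxes. With $G=\sum_i\partial_iS\otimes\partial_iS/2m_i$,
\[
Y=\tfrac12S\cdot WS-S\cdot h\phi-\phi\cdot G\phi+\tr G\nabla\phi .
\]
By (\ref{f1}), $\la|G-h\nu|\ra\le C\sqrt\eps(1+\tau)$. If $G$ is replaced by $h\nu$, the first three terms become
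\[
\tfrac12(1-\theta)\,S\cdot WS+\theta(1-\theta)\,S\cdot Mh\nu MS\ \ge0 .
\]
The last term becomes ${\cal D}$ for $|S|\le S_0$, and is bounded uniformly in $S_0$ elsewhere. By (\ref{f1}), the event $|S|>S_0$ has probability at most $C(1+\tau)/S_0^2$. The errors thus sum to at most $[C/S_0^2+C(S_0)\sqrt\eps]\,\eps N$.

Dropping the nonnegative transverse kinetic energy, one has, on average over shifts and up to a small error,
\begin{equation}
\la H\ra\ge\sum_i\frac{\|(\partial_i+F_i)\psi\|^2}{2m_i}+\sum_{\rm boxes}\la{\cal D}\ra-\eps Nw_0 .
\label{mid}
\end{equation}

(vi) Next ${\cal D}$ is bounded by a local function of the densities. The determinant in (\ref{D}) is $\det(1+O^\dagger O)$, where $O$ maps the mode $q$ to the collection of functions
\[
\sqrt{\eps w(q)/L}\;R^{1/2}(\chi e_q)(x_i^\perp,\cdot)\in L^2(0,L),
\]
one for each particle $i$. Divide the box into thin cells $c$ of size $\vartheta\times\vartheta\times L$. Define $O'$ like $O$, but with $\chi$ replaced by $1$ and with $x_i^\perp$ replaced by an additional variable, uniformly distributed over the cross-section of its cell. This changes $\ln\det$ by at most $\|O-O'\|_2(\|O\|_2+\|O'\|_2)$, in Hilbert--Schmidt norms. Since $\int R\,d\omega/2\pi=1$, the total change, averaged over shifts, is at most $C(w)\eps N[\,\overline{(1-\chi)^2}+\vartheta^2]^{1/2}$, which is small.

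The matrix $O'^\dagger O'$ is diagonal in $q_z$. In the transverse variables it equals $w^{1/2}Uw^{1/2}$, where $U=\sum_s\rho_{cs}R_s$ on the cell $c$, and $\rho_{cs}$ is $\eps$ times the number density of species $s$ in $c$. The Golden--Thompson inequality $\tr e^{X+Y}\le\tr e^Xe^Y$ gives
\[
\ln\det(1+w^{1/2}Uw^{1/2})=\int_0^\infty\frac{du}u\,\tr\big[e^{-u/w}-e^{-u(1/w+U)}\big]
\ge\frac1{L^2}\sum_{q_\perp}\int d^2x_\perp\ln[1+w(q)U(x_\perp)] .
\]
The trace is over the modes with $w>0$. To apply the inequality, set $1/w=\Lambda(1+q_\perp^2)$ on the other modes, use the min-max principle, and let $\Lambda\to\infty$.

Replacing the sum over $q$ by an integral costs $C(w)\eps n/L$, since $|\nabla_q\ln(1+wU)|\le CU$. Up to a small error, the last two terms of (\ref{mid}) are therefore at least $-\sum_c|c|\la{\cal A}(\rho_{c1},\rho_{c2})\ra$, where
\[
{\cal A}(\rho_1,\rho_2)=\frac12\int\frac{d^3k\,d\omega}{(2\pi)^4}\Big[w\sum_s\rho_sR_s-\ln\Big(1+w\sum_s\rho_sR_s\Big)\Big].
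\]
This function is increasing, convex and Lipschitz. By scaling, ${\cal A}(\rho):={\cal A}(\rho,\rho)\le A\rho^{5/4}$.

Mollify the indicators of the cells on a scale much less than $\vartheta$. This gives a partition of unity $\theta_c$ with $\int\theta_c=|c|$. Redefining $\rho_{cs}$ with $\theta_c$ makes a small error, because on average over shifts few particles lie near cell boundaries. Since $\sum_s\mu/m_s=1$,
\[
{\cal A}(\rho_1,\rho_2)\le\sum_s\frac\mu{m_s}{\cal A}(\rho_s)+w_0|\rho_1-\rho_2| .
\]
Use this in the cells with $\rho_{c1}+\rho_{c2}>\rho_*$, for a small $\rho_*$. The other cells contribute at most $C\rho_*^{1/4}\eps N$. Because $|\hat\theta_c|^2\le C\hat v_>$, (\ref{apriori}) bounds the shift average of $\sum_c\la(\sum_ie_i\theta_c(x_i))^2\ra$ by $CN$. At most $C\eps N$ cells exceed the threshold, so the terms $|\rho_1-\rho_2|$ contribute $O(\eps^{3/2}N)$.

Now apply (\ref{meas}) to the numbers of each species in each cell, with $\sigma=\eps^{-3/4}$. By (\ref{IMS}) this costs $O(\eps^{3/2}N)$. Let $\gamma_s$ be the one-body density matrices of the normalized state $\psi_y$, let $n_s$ be their densities, and let $\E$ denote the average over $y$ and shifts. In $\psi_y$, each $\rho_{cs}$ is within $C\eps^{1/4}$ of its mean $|c|^{-1}\int\theta_c\,\eps n_s$. Treating cells with $\rho_{cs}\le\rho_*$ as before and using Jensen's inequality in the others gives, up to a small error,
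\begin{equation}
\sum_{\rm boxes}\la{\cal D}\ra-\eps Nw_0\ge-\E\sum_s\frac\mu{m_s}\int{\cal A}(\eps n_s)\,d^3x .
\label{LDA}
\end{equation}

(vii) The square in (\ref{mid}) still contains the whole Fermi energy, because $F_i$ oscillates. Within its box, $F_i=\sqrt{2\eps}\sum_jc_{ij}\sin q_jz_i$, with $c_{ij}$ bounded and $\partial_ic_{ij}=O(\sqrt\eps)$. Splitting each sine into its mean and a derivative gives
\[
F_i=\bar F_i+\partial_iE_i+O(\eps),
\]
where $E_i=O(\sqrt\eps)$ vanishes at the top and bottom of the box. The mean of $\sin q_jz$ is at most $2/q_jL$, and $q_j\ge k_1$. Hence $\bar F_i^2\le C\eps\sum_jc_{ij}^2/k_1L$, and in each box
\[
\sum_i\frac{\bar F_i^2}{2m_i}\le\frac C{k_1L}\,\phi\cdot h\nu\phi\le\frac C{k_1L}\sum_i\frac{F_i^2}{2m_i}+C(S_0)|G-h\nu| .
\]
Let $P_i$ project on $|p_{z,i}|\le\kappa=\eps^{1/4}$. Using $(\partial_iE_i)\psi_y=\partial_i(E_i\psi_y)-E_i\partial_i\psi_y$,
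\[
\|P_i\partial_i\psi_y\|\le\|(\partial_i+F_i)\psi_y\|+\|\bar F_i\psi_y\|+C\sqrt\eps\,\big(\kappa\|\psi_y\|+\|\partial_i\psi_y\|\big).
\]
Combine these bounds with $\|F_i\psi\|\le\|(\partial_i+F_i)\psi\|+\|\partial_i\psi\|$, (\ref{IMS}) and (\ref{apriori}). The first term of (\ref{mid}) is then at least $\E\sum_s\tr(p_z^2\Gamma_s)/2m_s$, where $\Gamma_s=\Pi_\kappa\gamma_s\Pi_\kappa$, up to the small error $[C(w)L^{-1/2}+o(1)]\eps N$.

By (\ref{apriori}), $\E\tr(1-\Pi_\kappa)\gamma_s\le C\sqrt\eps N$, so $\E\|\gamma_s-\Gamma_s\|_1=o(N)$. Since ${\cal A}$ is Lipschitz, $n_s$ in (\ref{LDA}) may be replaced by the density of $\Gamma_s$.

As in \cite{LSY}, take the partial expectation of $\Gamma_s$ in the normalized Landau coherent state centered at $x_\perp$. This is an operator $0\le\gamma_{s,x}\le1$ on $L^2(\mathbb R)$, and the density of $\Gamma_s$ is $B/2\pi$ times its density $n_{s,x}(z)$. With $g=2\mu A(2\pi)^{-1/4}\eps^{7/8}$, the lower bound on $\la H\ra$ becomes
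\[
\E\sum_s\frac1{2m_s}\frac B{2\pi}\int d^2x_\perp\Big[\tr p^2\gamma_{s,x}-g\int n_{s,x}^{5/4}dz\Big].
\]
Rescale $z$ by $g^{4/7}$, which turns $\gamma_{s,x}$ into $\tilde\gamma_{s,x}$, and note that $Jg^{8/7}/2\mu=\eps C_*$. Up to a small error,
\begin{equation}
\la H\ra\ge-C_*\eps N+g^{8/7}\,\E\sum_s\frac1{2m_s}\frac B{2\pi}\int\Delta(\tilde\gamma_{s,x})\,d^2x_\perp .
\label{lower}
\end{equation}
Since $\Delta\ge0$, this proves the lower bound in (\ref{main}).

(viii) For the upper bound, I first choose the density modes whose fluctuations will be reduced. Acting on functions with two components, one for each species, let $h={\rm diag}(p_z^2/2m_s)$ and ${\sf v}_{ss'}=4\pi e_se_{s'}/p^2$. Let $d\Omega$ be the standard Gaussian measure on $\mathbb R$. I claim that for $\rho,\eta>0$ and all large $L$ there is a finite family $(f_\alpha,g_\alpha)$ with
\begin{equation}
\sum_\alpha\Big[\la f_\alpha,hf_\alpha\ra\int g_\alpha'^2d\Omega+\frac\rho2\la f_\alpha,{\sf v}f_\alpha\ra\int(S^2-1)g_\alpha^2d\Omega\Big]\le(-A\rho^{5/4}+\eta)L^3 .
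\label{modes}
\end{equation}
Here the $f_\alpha$ are real and orthonormal, and are second $z$-derivatives of smooth functions supported inside $[0,L]^3$. The $g_\alpha(S)$ are smooth, even, strictly positive and constant for large $|S|$, with $\int g_\alpha^2d\Omega=1$.

If $g_\alpha^2d\Omega$ approximates a Gaussian of variance $1-d_\alpha$, the sum in (\ref{modes}) approximates
\[
\tr\Big[\frac h4\,\frac{D^2}{1-D}-\frac\rho2\,{\sf v}D\Big],\qquad D=\sum_\alpha d_\alpha|f_\alpha\ra\la f_\alpha| .
\]
Replace $D$ by the $2\times2$ symbol $d(k)=1-X^{-1}$, where $X$ solves (\ref{X}) with $W'=\rho{\sf v}(k)$. The trace becomes $\frac12\tr(hX-h-\rho{\sf v})$, whose integral over $d^3k/(2\pi)^3$ is $-A\rho^{5/4}$ by (\ref{D}). Cut $d$ off smoothly to a large compact subset of $\{k_z\ne0\}$, and put
\[
D=\partial_z^2\,\chi\,p_z^{-4}d(p)\,\chi\,\partial_z^2 ,
\]
where now $0\le\chi(x/L)\le1$ is smooth, supported inside the box, and equal to one on most of it. Commutators of $\chi$ with smooth multipliers are $O(1/L)$. So $0\le D\le1-c$ for large $L$, and $L^{-3}\tr hD^j$ and $L^{-3}\tr{\sf v}D$ converge to the phase-space integrals for the symbol $\chi^2d$. Summing the geometric series and keeping finitely many eigenfunctions of $D$ proves (\ref{modes}). One symbol serves for all nearby $\rho$, and the empty family serves for small $\rho$. Hence finitely many families, with a common $L$, cover any bounded range of $\rho$.

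(ix) The trial state is built as follows. The numerator in (\ref{J}) is convex in $\gamma$, so the supremum is approached by projections on finitely many real orthonormal functions $u_1,\dots,u_q\in C_c^\infty(\mathbb R)$. Fix such functions, dilated so that $n=\sum u_j^2$ satisfies
\begin{equation}
\frac1{2\mu}\sum_j\|u_j'\|^2-\frac A{(2\pi)^{1/4}}\int n^{5/4}\le(-C_*+\eta)\,q .
\label{u}
\end{equation}

Divide the transverse square $[0,L]^2$ into tiles of side $\lambda\simeq\eps^{2/3}$. Fill most of each tile with a fixed finite pattern of disjoint discs. In a disc of radius $a$ take the lowest Landau orbitals with angular momentum below $(1-\eta)Ba^2/2$, cut off radially at the rim. They remain orthogonal, their kinetic energies are $O(e^{-c\eps^{-1/6}})$, and their total density is at most $CB$. There are $\beta B/2\pi$ of them per unit area, with $\beta$ as close to one as desired. Use the complex conjugate orbitals for the other species.

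Call one orbital of one species a {\it wire}. There are $O(\eps^{-3/2})$ wires. Put $q$ particles in each, in the Slater determinant of the functions $\eps^{1/4}u_j(\sqrt\eps z)$. The resulting antisymmetric state $\Phi$ has $\eps N=q\beta L^2\eps^{-1/2}/2\pi$.

In each of the $O(\eps^{-1/2})$ occupied slabs $kL<z<(k+1)L$, take the family of (viii) for $\rho_k=\beta n(\sqrt\eps kL)/2\pi$. The trial state is $\Theta\Phi$, with
\[
\Theta=\prod_{k,\alpha}g_{k\alpha}(S_{k\alpha}),\qquad S_{k\alpha}=\sqrt{\eps/\rho_k}\,\sum_if_{k\alpha}(\bar x_i,z_i).
\]
Here $\bar x_i$ is the center of the tile of particle $i$, and the component of $f_{k\alpha}$ is that of its species. Since $\Theta$ is constant across each tile, it costs no transverse energy. Let $\E$ now denote expectation over the $z_i$ in the trial state, and $\E_0$ expectation in $\Phi$, where the wires are independent.

For a function $\varphi$ write $\varphi[t]$ for its sum over the particles of wire $t$. One wire changes $\ln\Theta$ by only $O(\sqrt\eps)$. Given the other wires, its distribution relative to $\E_0$ therefore has density
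\begin{equation}
1+\sqrt\eps\sum_{k,\alpha}c_{k\alpha}f_{k\alpha}[t]+O(\eps),
\label{cond}
\end{equation}
with bounded $c_{k\alpha}$ that depend only on the other wires. Here and below I use that $f_{k\alpha}$, being a second derivative, has integral $O(\eps)$ against any fixed smooth function of $\sqrt\eps z$.

Let $\varphi_t(z)$ have uniformly bounded variation and support in a common interval of length $r$, with $1\le r\le C\eps^{-1/2}$. Put $X_t=\varphi_t[t]-\E_0\varphi_t[t]$ and $S_\varphi=\sqrt\eps\sum_tX_t$. Then $\E_0|X_t|\le Cr\sqrt\eps$, and (\ref{cond}) gives
\begin{equation}
\E(X_t\,|\,\hbox{other wires})=\eps\sum_{k,\alpha}c_{k\alpha}\int n(\sqrt\eps z)\,\varphi_tf_{k\alpha}\,dz+O(r\eps^{3/2}).
\label{mean}
\end{equation}
This is $O(\eps)$, because each $f_{k\alpha}$ has zero mean and $n\varphi_t$ has bounded variation. In $\E S_\varphi^2=\sqrt\eps\sum_t\E X_tS_\varphi$, separate wire $t$ from the rest of $S_\varphi$. This gives $\E S_\varphi^2\le Cr+C\,\E|S_\varphi|$, and so
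\begin{equation}
\E S_\varphi^2\le Cr .
\label{var}
\end{equation}

For bounded $r$ the limiting distribution follows by Stein's method \cite{Stein}. Delete from $\Theta$ the factors of the slabs that meet the support of $\varphi$, and call the new expectation $\E'$. Let the vector $S$ consist of $S_\varphi$ and the $S_{k\alpha}$ of those slabs; the latter have $\E_0S_{k\alpha}=O(\sqrt\eps)$. For these variables the sum in (\ref{mean}) is absent under $\E'$. Expanding a polynomial $P(S)$ in the contribution of wire $t$ gives
\[
\E'S_aP=\sum_b{\rm Cov}_0(S_a,S_b)\,\E'\partial_bP+O\big(\sqrt\eps\;\E'(1+|S|)^{\deg P}\big).
\]
By induction all moments are bounded and approach Gaussian ones, uniformly in the position of the slabs. The covariance approaches that of white noise of strength $\rho_k$, in which the $S_{k\alpha}$ are independent standard variables. Now restore the deleted factors, which are bounded above and below. Under $\E$ the $S_{k\alpha}$ become independent with laws $g_{k\alpha}^2d\Omega$, and
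\begin{equation}
\E S_\varphi^2-\eps\,\E\sum_t\varphi_t^2[t]=\sum_{k,\alpha}\rho_k\la\varphi,f_{k\alpha}\ra^2\int(S^2-1)g_{k\alpha}^2d\Omega+o(1).
\label{CLT}
\end{equation}
In the scalar product, $\varphi$ is the average of $\varphi_t$ over the wires of one species in a tile.

(x) The energy must be computed to accuracy $o(\eps^{-1/2})$. In the kinetic energy, the terms with both derivatives on $\Phi$ give $(1+O(\sqrt\eps))\,\eps N\sum\|u_j'\|^2/2\mu q$, by (\ref{cond}). The cross term of particle $i$ is
\[
\tfrac12\int\partial_i|\Phi|^2\,\partial_i\Theta^2=-\tfrac12\int(\partial_i^2|\Phi|^2)(\Theta^2-\Theta_t^2),
\]
where $\Theta_t$ omits the wire of $i$. After normalization this is $O(\eps^{3/2})$. In the terms with both derivatives on $\Theta$, the coefficient $(\eps/\rho_k)\sum_i\partial_if_{k\alpha}\partial_if_{k\alpha'}/2m_i$ tends to $\la f_{k\alpha},hf_{k\alpha'}\ra$ in mean square, by (\ref{var}). Terms with $\alpha\ne\alpha'$ vanish in the limit by parity. What remains is the first term of (\ref{modes}), summed over slabs.

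Since the transverse orbitals are orthogonal, the Coulomb energy consists of direct terms, with $1/|x|$ averaged over the two orbitals, and exchange terms within a tile. Each exchange term is bounded by the corresponding direct term. A direct term is $O(\sqrt\eps\,|\ln\eps|)$, and a tile holds $O(\eps^{-1/6})$ particles. So all terms within tiles contribute $O(N\eps^{4/3}|\ln\eps|)$ to $\eps\la V\ra$, and they may be kept or dropped freely.

Split the direct energy by (\ref{balls}) at radii $r_0$ and $r_1>L$. For a given ball let $\varphi_t$ be the charge of wire $t$ times the indicator of the ball, averaged over the orbital. Since $\Phi$ is locally neutral, $\eps\la Q^2-n\ra$ is replaced by the left side of (\ref{CLT}). For $r_0<r<r_1$ this yields the second term of (\ref{modes}), summed over slabs, with ${\sf v}$ restricted to these radii. By (\ref{var}), the radii $r>r_1$ give at most
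\[
C\int_{r_1}^\infty\frac{dr}{r^5}\;r^2\max(r,\eps^{-1/2})\min(r,\eps^{-1/2})\le\frac{C\eps^{-1/2}}{r_1}.
\]

For $r<r_0$, note that $\ln\Theta$ is additive in any two wires up to $O(\eps)$. Their joint density relative to $\E_0$ is therefore $a_t+a_{t'}-1+O(\eps)$, where $a_t$ is the marginal density of wire $t$. The first three terms cancel by neutrality in the sum over wires, up to terms within tiles. The density of $\Phi$ is at most $C/\eps$, so the remainder gives at most $Cr_0^2\eps N$.

Let $\eps\to0$, and then $r_0\to0$ and $r_1\to\infty$. By (\ref{modes}), the energy divided by $\eps N$ is in the limit at most
\[
\frac1q\Big[\frac1{2\mu}\sum_j\|u_j'\|^2-A\Big(\frac\beta{2\pi}\Big)^{1/4}\int n^{5/4}\Big],
\]
plus an error that vanishes with the tolerance in (\ref{modes}). With (\ref{u}) and $\beta\to1$, this completes the proof of (\ref{main}).

(xi) The non-strict bounds in (\ref{Jb}) follow as in \cite{GLN}. A long uniform Fermi sea gives $J\ge\max_n(n^{1/4}-\pi^2n^2/3)=J_0$. The sharp Lieb--Thirring inequality $\sum\|u_j'\|^2\ge(\pi^2/4)\int n^3$ for orthonormal functions, recently proved by Read and Schulz \cite{RS}, gives the upper bound.

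Strictness comes from Peierls' mechanism \cite{Peierls}. In the optimal uniform sea, for $k=k_F-\xi$ with $\xi_1<\xi<\xi_2<k_F$, replace $e^{ikz}$ by
\[
\cos(\alpha/\xi)\,e^{ikz}+\sin(\alpha/\xi)\,e^{i(k-2k_F)z},
\]
and put $\Lambda=\ln(\xi_2/\xi_1)$. To leading order in $\alpha$, the kinetic energy per unit length rises by $2k_F\alpha^2\Lambda/\pi$. The density acquires the modulation $(\alpha\Lambda/\pi)\cos2k_Fz$, which raises the mean of $n^{5/4}$ by $c\alpha^2\Lambda^2$. For $\Lambda$ large and then $\alpha$ small, the gain exceeds the cost. A slowly varying cutoff makes the state trace class, so $J>J_0$.

(xii) To prove (\ref{BEC}), I first show that an operator with small $\Delta(\gamma)$ is nearly a projection. Let $\gamma'=\gamma(1-\gamma)$ have density $m\le n$. Both $\gamma\pm\gamma'$ lie between $0$ and $1$, so $\Delta(\gamma\pm\gamma')\ge0$ and
\[
\Delta(\gamma)\ge\tfrac12\int\big[(n+m)^{5/4}+(n-m)^{5/4}-2n^{5/4}\big]\ge c\int m^2n^{-3/4}.
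\]
By the Schwarz inequality, this controls $\int m$ on the set $\{n>t^2\}$, for $0<t<1/2$.

For the rest, let $\chi$ be $0$ where $n\le t^2$, be $1$ where $n\ge t$, and be linear in $\ln n$ in between. Since $\int(\partial_z\sqrt n)^2\le\tr p^2\gamma$, one has $\tr p^2\chi\gamma\chi\le(1+2/|\ln t|)^2\tr p^2\gamma$. The inequality $\Delta(\chi\gamma\chi)\ge0$ then bounds $J\int_{n\le t^2}n$. Together,
\begin{equation}
\tr\gamma(1-\gamma)\le C\Big[\Delta+t^{-1/4}\sqrt{\Delta\tr\gamma}+t^{1/4}\tr\gamma+\frac{\tr p^2\gamma}{|\ln t|}\Big].
\label{proj}
\end{equation}

Under the hypothesis of (\ref{BEC}), Eqs.~(\ref{main}) and (\ref{lower}) make $\E(B/2\pi)\int\Delta(\tilde\gamma_{1,x})d^2x_\perp$ an arbitrarily small multiple of $N$. The corresponding integral of $\tr p^2\tilde\gamma_{1,x}$ is at most $CN$, by (\ref{apriori}). Jensen's inequality in the coherent states gives $\tr\gamma_1^2\ge\tr\Gamma_1^2\ge(B/2\pi)\int\tr\gamma_{1,x}^2\,d^2x_\perp$. Hence (\ref{proj}) shows that $\E\tr\gamma_1(1-\gamma_1)$ is an arbitrarily small multiple of $N$. Here $\E$ is again the average over $y$ and shifts.

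Expand $c_\varphi=\sum_kb_ka_k$, where $a_k$ annihilates the eigenvector of $\gamma_1$ with eigenvalue $\lambda_k$, and the $b_k$ annihilate positive particles, with $\sum\|b_k\|^2=1$. Split $c_\varphi=c'+c''$ according to whether $\lambda_k\le1/2$ or $\lambda_k>1/2$. In the normalized state $\psi_y$, the Schwarz inequality gives
\[
\la c'^\dagger c'\ra\le\sum_{\lambda_k\le1/2}\lambda_k,\qquad\la c''c''^\dagger\ra\le\sum_{\lambda_k>1/2}(1-\lambda_k).
\]
The Schmidt decomposition shows that $[c'',c''^\dagger]\ge-1$. Thus $\la c_\varphi^\dagger c_\varphi\ra\le4\tr\gamma_1(1-\gamma_1)+2$ in $\psi_y$.

It remains to undo the measurement. Fourier transformation in $y$ turns (\ref{meas}) into multiplication by $\exp(-i\sum_c\xi_c\nu_c)$, with independent centered $\xi_c$ of variance $\pi^2/4\sigma^2$. This is a product of one-body phases. It therefore changes $\varphi$ by $O(1/\sigma)$ in root-mean-square norm. Since $\|c_{\varphi'}\psi\|^2\le N\|\varphi'\|^2$ for every $\varphi'$,
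\[
\|c_\varphi\psi\|^2\le8\,\E\tr\gamma_1(1-\gamma_1)+4+CN/\sigma^2 ,
\]
which proves (\ref{BEC}).

Lai's objection to the weakly interacting atomic condensate therefore holds at sufficiently strong field for every finite mass ratio. A gas of molecules of bounded size is also far from the ground state, since it releases about $C_*b^{2/7}$ per atom on forming dense matter. The result (\ref{BEC}) concerns the limiting fraction. It does not exclude weak pairing in the dense phase, of the excitonic-insulator type \cite{Abr}, with a fraction that vanishes as $b\to\infty$.

The proof gives no rate of convergence and is not uniform in the mass ratio. For real hydrogen, proton motion is estimated to be a minor correction below about $10^{17}$~G \cite{LS}, so calculations with fixed nuclei remain the appropriate ones for neutron stars.

Electrons and holes in semiconductors have comparable masses and are closer to the present regime. For $m_1=m_2=1$, the integral (\ref{A}) is twice Foldy's, $A=2^{5/4}\cdot32\pi^{3/4}/[5\Gamma(1/4)^2]\simeq2.73$, and (\ref{Jb}) gives $1.02<C_*<1.07$. With the material parameters of \cite{Lai}, a field of $20$~T corresponds to $b\simeq100$, where the leading term is about $10^{-2}$~eV per pair. This is comparable to the exciton binding energy. Since $\eps\simeq0.27$ there, corrections to (\ref{main}) would be needed for a comparison with experiment.

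\end{document}
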